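# Consistency of Constrained M-Estimators without Integrability Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consistency proofs in the tradition of Wald require the loss, or its sum over a block of fixed length, to have an integrable lower bound near each candidate function. We remove this requirement. For a lower semicontinuous loss and an iid sample, we show that almost surely, at every candidate, the lower epi-limit of the empirical loss is either the expected loss or $-\infty$. The same holds for stationary ergodic samples with well-defined expected losses. On a compact class, near-minimizers are therefore consistent, even under misspecification, unless the attained loss is unbounded below. In the iid case, the value $-\infty$ is avoided exactly when the loss, summed up to a stopping time with finite mean, has a local integrable lower bound. Imposed at the non-minimizers, this condition is necessary and sufficient for the conclusion of Wald's theorem. For proper problems on locally compact classes, it is also necessary and sufficient for consistency under all closed constraints.

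## 1 Introduction

Constraints let a statistician build knowledge into an estimator, but each new set of constraints calls for a proof that the estimator still converges. Royset and Wets [20] reduced that proof to two checks. The class of candidate functions should be closed in the Attouch-Wets (aw) distance, and the loss should be lower semicontinuous (lsc) with a local integrable lower bound.

The second check can be troublesome. A closed class of densities often contains arbitrarily tall spikes, near which the negative log-likelihood has no integrable lower bound. Some classes of this kind yield consistent estimators and others do not. This article identifies what separates them.

### 1.1 Setting and Challenges

For observations $X^1,X^2,\dots$, a class $F$ and a loss $\psi$, let
$$
\varphi^n(f)=\frac1n\sum_{j=1}^n\psi(X^j,f),\qquad \varphi(f)=\mathbb E[\psi(X^1,f)].
$$
We study the estimators
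$$
\hat f^n\in\varepsilon^n\text{-}\operatorname{argmin}_{f\in F^n}\ \varphi^n(f)+\pi^n(f),\tag{1}
$$
where $F^n\subset F$ is a sieve, $\pi^n$ is a vanishing penalty, and $\varepsilon^n\to0$.

For iid samples and $F^n=F$, the main consistency result of Royset and Wets [20, Thm. 3.10] states that almost surely (a.s.) every cluster point of $\{\hat f^n\}$ minimizes $\varphi$. It assumes *local inf-integrability*: every $f\in F$ has an open neighborhood $U$ such that
$$
\mathbb E\Big[\Big(\inf_{g\in U}\sum_{j=1}^{\sigma}\psi(X^j,g)\Big)^-\Big]<\infty\tag{2}
$$
with $\sigma=1$, where $t^-=\max\{0,-t\}$. (We read the condition in [20] as integrability of the negative part, which is what its proof uses.)

Conditions of this type go back to Wald [24] and Huber [12]. They underlie the epigraphical laws of large numbers (lsc-LLN) in [1, 11], the ergodic versions in [6, 16], and the recent results for triangular arrays in [2]. Kiefer and Wolfowitz [14] and Perlman [17] weaken the assumption by grouping observations, which amounts to a constant $\sigma=k$; Perlman also examines necessity. The latest result in this direction that we know of is by Reverbel and Segers [19, Thm. 3.1], who require both semicontinuity and integrability only of block averages. Another approach [25, 18, 5] imposes the integrable bound on a difference of two losses.

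Criteria that are both necessary and sufficient are available in other settings. Vapnik and Chervonenkis [23] characterize a strong form of consistency for bounded risks by one-sided uniform convergence, and [4] treats maximum likelihood (ML) in correctly specified models under continuity requirements.

No constant $\sigma$ can be the right condition. It already fails for the normal family when the sampling distribution has an atom, because $k$ observations may coincide for every $k$.

### 1.2 Contributions

We prove an lsc-LLN that assumes no integrable lower bound (Theorem 3.1). Convergence can fail at $f$ only by *blow-up*, meaning that the empirical loss tends to $-\infty$ along some sequence approaching $f$. A finite but incorrect limit is impossible. For iid samples, not even the individual losses $\psi(X^1,f)$ need be integrable.

We then characterize blow-up for iid samples (Theorem 3.2). It is absent at $f$ if and only if (2) holds for a *stopping time $\sigma$ with finite mean*. This result needs no semicontinuity, and it leads to a law of large numbers for arbitrary measurable losses (Corollary 3.3).

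These results extend the consistency theorems of [20], with and without sieves, and supply converses (Theorems 3.4 and 3.5). On a compact class, integrability is replaced by a requirement on an observed quantity: the optimal empirical loss should stay bounded below (Corollary 3.6). To our knowledge, the dichotomy and the stopping-time criterion are new.

The proofs adapt classical tools. Averaging over block offsets and covering by intervals come from proofs of the subadditive ergodic theorem [15, 21], although the integrability assumed there is unavailable here. Time reversal comes from the theory of ladder epochs [9, Ch. XII], [10]. One step is in the spirit of the cycle lemma [8].

Section 2 gives a motivating example and Section 3 states the main results. Section 4 shows their limits, and Section 5 contains the proofs.

## 2 Motivation and Examples

### 2.1 Role of Integrability

Consider $\psi(x,f)=-\log f(x)$. A narrow normal density earns a large reward from one observation, but pays more for the others. If that density is mixed with a fixed one, the reward remains and the price is bounded, so the likelihood is unbounded at every sample size [14]. Local inf-integrability fails in both models because it looks at one observation at a time. A stopping time can wait until the reward has been paid for, and this distinguishes the two models.

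### 2.2 Example Formulation and Result

For a nonempty closed $S\subset\mathbb R^d$, let $\text{usc-fcns}(S)$ be the space of upper semicontinuous (usc) functions $f:S\to[-\infty,\infty]$, $f\not\equiv-\infty$, under the aw-distance. We use the following facts from [20, Sec. 3]. The space is complete and separable, and its closed bounded subsets are compact. Every class of nonnegative functions is bounded. The map $(x,f)\mapsto f(x)$ is usc.

**2.1 Proposition** (constrained log-concave ML estimation). *Suppose that $X^1,X^2,\dots$ are iid in $\mathbb R^d$ with a distribution $P$ that has a finite first moment and is not concentrated on a hyperplane. Let $F\subset\text{usc-fcns}(\mathbb R^d)$ be any nonempty closed class of log-concave functions with integral at most one, and let $\psi(x,f)=-\log f(x)$. Then, a.s., $\inf_F\varphi^n\to\min_F\varphi$. Moreover, a.s., every sequence $\hat f^n\in\varepsilon^n\text{-}\operatorname{argmin}_F\varphi^n$ with $\varepsilon^n\to0$ has a cluster point, and all its cluster points minimize $\varphi$ over $F$.*

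Suppose that $P$ has an atom at $a$, as with rounded data, and that $F$ contains normal densities concentrating at $a$. Their limit is infinite at $a$ and zero elsewhere. At this limit, (2) fails for every constant $\sigma$, so the block theorems do not apply.

The unconstrained case of the proposition is known [7], and we use it as input. The example shows that a bound on the optimal value of one class gives consistency for every closed subclass, without further analysis of the constraints.

## 3 Laws of Large Numbers and Consistency

### 3.1 Epi-Limits and Blow-Up

Throughout, $F$ is a nonempty complete separable metric space, such as a closed subset of $\text{usc-fcns}(S)$. The observations have a common distribution $P$ on a complete probability space $(S^0,\mathcal B^0,P)$, and $\psi:S^0\times F\to[-\infty,\infty]$ is product-measurable. As in [20], $\infty-\infty=\infty$ in both sums and expectations.

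If $\inf h>-\infty$, then $\varepsilon\text{-}\operatorname{argmin}h=\{h\le\inf h+\varepsilon\}$. Otherwise we take this set to be $\{h\le-1/\varepsilon\}$, with $1/0=\infty$. The outer limit $\operatorname{OutLim}A^n$ consists of the limits of sequences $a^k\in A^{n_k}$ with $n_k\to\infty$.

We refer to two assumptions:

- **(L)** For each $f\in F$, the function $\psi(X^1,\cdot)$ is a.s. lsc at $f$.
- **(S)** Either the sample is iid, or it is stationary and ergodic and, for each $f$, the positive or the negative part of $\psi(X^1,f)$ is integrable.

Every random lsc function in the sense of [20] satisfies (L).

With $U$ ranging over open sets, the lower and upper epi-limits are
$$
\underline\varphi(f)=\sup_{U\ni f}\liminf_n\inf_U\varphi^n,\qquad
\overline\varphi(f)=\sup_{U\ni f}\limsup_n\inf_U\varphi^n .
$$
The functions $\varphi^n$ *epi-converge* to $\varphi$ when $\underline\varphi=\overline\varphi=\varphi$. Directly from the definition,
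$$
\liminf_k\varphi^{n_k}(f^k)\ge\underline\varphi(f)\quad\text{whenever } n_k\to\infty \text{ and } f^k\to f,\tag{3}
$$
and $\varphi^{n_k}(f^k)\to\underline\varphi(f)$ for some such sequences.

The *blow-up set* is the closed set
$$
B=\{f\in F\mid\underline\varphi(f)=-\infty\}.
$$
For compact $F$, a finite subcover shows that $B=\emptyset$ if and only if $\liminf_n\inf_F\varphi^n>-\infty$.

### 3.2 Laws of Large Numbers

**3.1 Theorem** (lsc-LLN without integrability). *Under (L) and (S), a.s.,*
$$
\underline\varphi(f)=\overline\varphi(f)=\varphi(f)\quad\text{for all } f\in F\setminus B,
$$
*and $\overline\varphi\le\varphi$ on all of $F$. In particular, a.s., $\varphi^n$ epi-converges to $\varphi$ if and only if $\varphi=-\infty$ on $B$.*

For iid samples, $B$ can be described exactly. Given a nonempty Borel set $U\subset F$ and $c\in\mathbb R$, let
$$
\tau_{U,c}=\inf\{n\ge1\mid\inf\nolimits_U\varphi^n\ge c\},\qquad
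\ell_U=\sup\{c\mid\mathbb E[\tau_{U,c}]<\infty\},
$$
with $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

**3.2 Theorem** (stopping-time criterion). *For an iid sample, the following hold without (L).*

*(i) We have $\mathbb E[\tau_{U,c}]<\infty$ if and only if, a.s., $\inf_U\varphi^n\ge c$ for all sufficiently large $n$.*

*(ii) Almost surely, $\liminf_n\inf_U\varphi^n=\ell_U$. If $\ell_U>-\infty$, then $\inf_U\varphi^n\to\ell_U$ a.s.*

*(iii) The set $B$ a.s. equals a nonrandom set. A point $f$ lies outside that set if and only if (2) holds for some open $U\ni f$ and some stopping time $\sigma\ge1$ with $\mathbb E[\sigma]<\infty$.*

Item (ii) applies with $U=F$. Thus the optimal empirical values of any measurable problem, compact or not, either converge or have lower limit $-\infty$.

Semicontinuity in Theorem 3.1 serves only to identify the limit. Let $(\operatorname{cl}\varphi^n)(f)=\sup_{U\ni f}\inf_U\varphi^n$. For an iid sample and fixed $f$, the Hewitt-Savage law shows that $\liminf_n(\operatorname{cl}\varphi^n)(f)$ a.s. equals a constant, which we denote by $\varphi^\circ(f)$.

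**3.3 Corollary** (arbitrary measurable losses). *For an iid sample, a.s., $\underline\varphi=\overline\varphi=\varphi^\circ$ on $F\setminus B$.*

The corollary accommodates a compactification on whose boundary the loss is undefined: set $\psi=\infty$ there. Suppose, as in [19], that the averages over blocks of lengths $k,\dots,2k-1$ have lsc, locally inf-integrable extensions. Then $B=\emptyset$, and splitting the sample into blocks shows that $\varphi^\circ$ is at least the expectation of the extended $k$-block average. For product-measurable losses, this recovers the lower bound needed in [19].

### 3.3 Consistency

Let $\pi^n:F\to[0,\infty)$ satisfy $\pi^n(f^n)\to0$ for every convergent sequence $\{f^n\}$.

**3.4 Theorem** (consistency). *Suppose that (L) and (S) hold. Let $F^n\subset F$, and let $G$ be the set of points that belong to all but finitely many $F^n$. Then the following hold a.s.*

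*(i) For every sequence $0\le\varepsilon^n\to0$,*
$$
\operatorname{OutLim}\big(\varepsilon^n\text{-}\operatorname{argmin}_{F^n}(\varphi^n+\pi^n)\big)\subset B\cup\{f\in\operatorname{OutLim}F^n\mid\varphi(f)\le\inf\nolimits_G\varphi\}.
$$
*For $F^n=F$, the right-hand side is $B\cup\operatorname{argmin}_F\varphi$.*

*(ii) The cluster points of all sequences $\{f^n\}\subset F$ with $\limsup_n\varphi^n(f^n)\le\inf_F\varphi$ form exactly the set $B\cup\operatorname{argmin}_F\varphi$.*

Local inf-integrability gives $B=\emptyset$, so (i) contains [20, Thm. 3.10(i)]. It also contains the sieve theorem [20, Thm. 3.14]. That theorem uses $\delta$-enlargements of the sieves, and every point in the limit of the original sieves eventually lies in the enlargements.

If $\varphi$ has a minimizer $f^0$ with finite value, the sequences in (ii) are those with $\varphi^n(f^n)\le\varphi^n(f^0)+o(1)$. This is the kind of estimator considered in Wald's theorem [24], [22, Thm. 5.14]. Its almost-sure conclusion, that all cluster points are minimizers, therefore holds *if and only if* $B\subset\operatorname{argmin}_F\varphi$.

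The same condition is exact for the narrower class of near-minimizers when consistency is required to survive additional constraints.

**3.5 Theorem** (necessary and sufficient condition). *Suppose that the sample is iid, (L) holds, $F$ is locally compact, and $\varphi>-\infty$. The following are equivalent.*

*(a) For every nonempty closed $F'\subset F$, a.s.,*
$$
\operatorname{OutLim}\big(\varepsilon^n\text{-}\operatorname{argmin}_{F'}\varphi^n\big)\subset\operatorname{argmin}_{F'}\varphi\quad\text{for all } 0\le\varepsilon^n\to0.
$$

*(b) $B\subset\operatorname{argmin}_F\varphi$.*

*(c) At every $f\notin\operatorname{argmin}_F\varphi$, condition (2) holds for some open $U\ni f$ and some stopping time $\sigma\ge1$ with finite mean.*

*If these fail, there is a compact $F'\subset F$ on which, a.s., every sequence of $\varepsilon^n$-minimizers with $\varepsilon^n\to0$ has a cluster point outside $\operatorname{argmin}_{F'}\varphi$.*

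Closed subsets of $\text{usc-fcns}(S)$ are locally compact. The bounded ones are compact, and for them the results take a simple form.

**3.6 Corollary** (compact classes). *Suppose that (L) and (S) hold and that $F$ is compact. Almost surely on the event $\{\liminf_n\inf_F\varphi^n>-\infty\}$, the following hold.*

*(i) The functions $\varphi^n$ epi-converge to $\varphi$, and $\inf_F\varphi^n\to\min_F\varphi>-\infty$.*

*(ii) Every cluster point of the estimators (1), with $F^n=F$, minimizes $\varphi$.*

*(iii) If $\min_F\varphi<\infty$, then $\varepsilon^n\text{-}\operatorname{argmin}_F(\varphi^n+\pi^n)$ set-converges to $\operatorname{argmin}_F\varphi$ for a suitable nonrandom sequence $\varepsilon^n\to0$.*

Item (iii) extends [20, Thm. 3.10(ii)], where the tolerances may depend on the sample path. We next specialize to densities and write $K(f^0;f)=\int f^0\log(f^0/f)\,dx$.

**3.7 Corollary** (consistency in ML estimation). *Suppose that the sample is stationary and ergodic with marginal density $f^0$ on $S$. Let $F\subset\text{usc-fcns}(S)$ be a nonempty closed class of nonnegative functions with integral at most one. With $0\cdot\infty=0$, put*
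$$
\Lambda^n=\sup_{f\in F}\prod_{j=1}^n\frac{f(X^j)}{f^0(X^j)}.
$$
*Then, a.s., one of the following holds.*

*(i) $\limsup_n n^{-1}\log\Lambda^n=\infty$.*

*(ii) $n^{-1}\log\Lambda^n\to-\min_FK(f^0;\cdot)$, and every cluster point of $\varepsilon^n$-maximizers of $n^{-1}\sum_j\log f(X^j)$ over $F$, with $\varepsilon^n\to0$, minimizes $K(f^0;\cdot)$ over $F$.*

Any exponential bound on the likelihood ratio, however crude, thus implies consistency.

One case is left undecided: near-minimizers over a single fixed class, when $B$ contains both minimizers and non-minimizers. Example 4.2 shows that $\varphi$ and $B$ do not determine the outcome there. In that case, Theorem 3.1 can still be applied to the loss differences of [25, 18, 5].

## 4 Appendix: Additional Examples

In the first two examples, the observations are iid and take each of the values $\pm k$ with probability $2^{-k-1}$, for $k\in\mathbb N$. Let $F_0=\{0\}\cup\{1/k\mid k\in\mathbb N\}$.

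**4.1 Example** (boundedness in probability does not suffice). On $F_0$, set $\psi(x,1/k)=-2^k\mathbf 1\{|x|=k\}$ and $\psi(x,0)=0$. This loss is continuous in its second argument, with $\varphi(1/k)=-1$ and $\varphi(0)=0$. For $\lambda>1$, a union bound and Chebyshev's inequality give
$$
\mathbb P\big(\min\nolimits_{F_0}\varphi^n<-\lambda\big)\le\sum_k\min\Big\{n2^{-k},\frac{2^k}{n(\lambda-1)^2}\Big\}\le\frac4{\lambda-1}.
$$
The optimal values are therefore bounded in probability. However, $\overline\varphi(0)\le-1<\varphi(0)$, so Theorem 3.1 gives $B=\{0\}$. The minimizers thus a.s. cluster at $0$, the worst candidate.

**4.2 Example** (competing blow-ups). On $F_0$, set $\psi_0(x,1/k)=\operatorname{sign}(x)4^k\mathbf 1\{|x|=k\}$ and $\psi_0(x,0)=0$. The expected loss is identically zero. For $n=2^k$, with probability at least $1/(2e)$, the sample contains $-k$ exactly once and does not contain $k$. In that case $\varphi_0^n(1/k)=-2^k$. By the zero-one law, $\liminf_n\min_{F_0}\varphi^n_0=-\infty$ a.s.

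On $F=F_0\times\{0,1\}$, define $\psi(x,(f,i))=\lambda^i\psi_0(x,f)+i$. For every $\lambda>0$, we have $\varphi(f,i)=i$ and $B=\{(0,0),(0,1)\}$. If $\lambda=1$, near-minimizers eventually have $i=0$ and are consistent. If $\lambda=2$, minimizers have $i=1$ whenever $\min_{F_0}\varphi_0^n<-1$, and they are inconsistent.

**4.3 Example** (dependent samples need well-defined expectations). Let $H_1,H_2,\dots$ be iid and nonnegative with infinite mean, and let $X^j=(H_j,H_{j+1})$. Take $F$ to be a singleton with loss $H_{j+1}-H_j$. Both parts of the loss have infinite mean, so $\varphi=\infty$. However, $\liminf_n\varphi^n=0$ a.s. The extra requirement in the ergodic case of (S) therefore cannot be dropped.

## 5 Appendix: Intermediate Results and Proofs

We realize the sample on the completed sequence space, with shift $T$, and fix a countable base $\mathcal U$ of nonempty open sets for $F$. For a nonempty Borel set $U$, let
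$$
\Sigma_U(i,j)=\inf_{g\in U}\sum_{l=i+1}^j\psi(X^l,g),\qquad \Sigma_U(i,i)=0.
$$
These variables are measurable by the projection theorem [3, Thm. III.23]. Extended addition is commutative, associative and monotone, so
$$
\Sigma_U(i,k)\ge\Sigma_U(i,j)+\Sigma_U(j,k)\qquad\text{for } i\le j\le k.\tag{4}
$$

If $\varphi(g)<\infty$, Birkhoff's theorem gives $\varphi^n(g)\to\varphi(g)$ a.s. Applying this along a minimizing sequence yields, for every fixed nonempty $G\subset F$,
$$
\limsup_n\inf\nolimits_G\varphi^n\le\inf\nolimits_G\varphi\quad\text{a.s.}\tag{5}
$$

For $U\in\mathcal U$, $c\in\mathbb Z$ and $L\in\mathbb N$, define
$$
A(U,c,L)=\{\Sigma_U(0,n)\ge cn\text{ for all } n\ge L\}.
$$
A point $f$ lies outside $B$ precisely when one of these events, with $U\ni f$, occurs.

The main step is the next lemma. It cuts the sample only at times from which all sufficiently long sums are bounded below. This takes the place of an integrable lower bound.

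**5.1 Lemma** (interchange of limits). *Suppose that the sample is stationary and ergodic, $A=A(U,c,L)$ has positive probability, and $f\in U$. Suppose also that $\liminf_n(\operatorname{cl}\varphi^n)(f)\ge b$ a.s. on $A$, where $b\in[-\infty,\infty]$. Then, for every real $a<b$, there is $V\in\mathcal U$ with $f\in V$ such that*
$$
\liminf_n\inf\nolimits_V\varphi^n\ge a\quad\text{a.s. on } A.
$$

**Proof.** By subtracting $c$ from $\psi$, we may assume $c=0$. Let $p=\mathbb P(A)$, and let $t_0<t_1<\cdots$ be the integers $t\ge0$ with $T^t\omega\in A$. By Birkhoff's theorem, $t_k/k\to1/p$ a.s. On $A$ we have $t_0=0$. For every nonempty open $V\subset U$,
$$
\Sigma_V(t_i,n)\ge0\quad\text{whenever } n\ge t_i+L.\tag{6}
$$

Choose a decreasing neighborhood base $V_1\supset V_2\supset\cdots$ at $f$, with $V_m\in\mathcal U$ and $V_1\subset U$. For $k\ge L$, put
$$
W_{k,m}=\mathbf 1_A\,\Sigma_{V_m}(0,t_k).
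$$
These variables are nonnegative by (6). As $m\to\infty$, they increase to $Z_k=\mathbf 1_A\,t_k\,(\operatorname{cl}\varphi^{t_k})(f)$. By hypothesis, $\liminf_k Z_k/k\ge b/p$ a.s. on $A$. Fatou's lemma then gives $\liminf_k\mathbb E[Z_k]/k\ge b$. By monotone convergence, we can fix $k\ge L$ and $m$ with
$$
\mathbb E[W_{k,m}]>ak.
$$
Write $W=W_{k,m}$ and $V=V_m$.

Let $\omega\in A$ and $n\ge t_{3k}$, and let $q$ be the largest index with $t_{q+2k}\le n$. Fix a residue $s$ modulo $k$. The intervals $(t_i,t_{i+k}]$ with $k\le i\le q$ and $i\equiv s$ are adjacent. What they leave of $(0,n]$ is an initial and a terminal interval, or all of $(0,n]$ if there is no such $i$. Each leftover interval starts at one of the times $t_i$ and has length at least $k\ge L$. Hence, by (4) and (6),
$$
\Sigma_V(0,n)\ge\sum_{k\le i\le q,\ i\equiv s}\Sigma_V(t_i,t_{i+k}).
$$

Now $W(T^t\omega)$ equals $\Sigma_V(t_i,t_{i+k})$ when $t=t_i$, and it vanishes for all other $t$. Summing over $s$ therefore gives
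$$
k\,\Sigma_V(0,n)\ge\sum_{t=t_k}^{t_q}W(T^t\omega).
$$
Since $t_q/n\to1$, Birkhoff's theorem applied to the truncations of $W$ yields $\liminf_n\Sigma_V(0,n)/n\ge\mathbb E[W]/k>a$ a.s. on $A$. ∎

**5.2 Lemma** (identification of the limit). *Suppose that (L) and (S) hold, $A=A(U,c,L)$ has positive probability, and $f\in U$. Then $\liminf_n(\operatorname{cl}\varphi^n)(f)\ge\varphi(f)$ a.s. on $A$.*

**Proof.** Again take $c=0$, and put $Y^j=\psi(X^j,f)$. If $Y^1>-\infty$ a.s., then (L) implies that each $\varphi^n$ is a.s. lsc at $f$, so $(\operatorname{cl}\varphi^n)(f)=\varphi^n(f)$. When $\mathbb E[(Y^1)^-]<\infty$, the claim therefore follows from Birkhoff's theorem. When $\varphi(f)=-\infty$, it is trivial.

In the remaining case, both parts of $Y^1$ have infinite mean. The sample is then iid by (S), and $\varphi(f)=\infty$.

Suppose first that $Y^1<\infty$ a.s. On $A$ we have $\varphi^n(f)\ge0$ for $n\ge L$, and this forces $Y^1>-\infty$ a.s. Kesten's theorem [13, Cor. 3] leaves three possibilities for the averages of iid real variables whose positive and negative parts both have infinite mean. Almost surely they tend to $\infty$; or a.s. they tend to $-\infty$; or a.s. they have lower limit $-\infty$ and upper limit $\infty$. Since $\mathbb P(A)>0$, the first possibility holds, which proves the claim.

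Suppose next that $\mathbb P(Y^1=\infty)>0$. By independence, the event $\{Y^1=\infty\}\cap T^{-1}A$ has positive probability. Thus, a.s., there is $j>L$ with $Y^j=\infty$ and $T^j\omega\in A$. On $A$, for $n\ge j+L$ and every open $V$ with $f\in V\subset U$,
$$
\Sigma_V(0,n)\ge\Sigma_V(0,j-1)+\inf\nolimits_V\psi(X^j,\cdot)+\Sigma_V(j,n)\ge\inf\nolimits_V\psi(X^j,\cdot).
$$
By (L), the right-hand side tends to $\infty$ as $V$ shrinks to $f$. Hence $(\operatorname{cl}\varphi^n)(f)=\infty$ for all $n\ge j+L$. ∎

**Proof of Theorem 3.1.** Applying (5) to all members of $\mathcal U$ shows that, a.s., $\overline\varphi\le\varphi$ on $F$.

Call a triple $(A,V,a)$ *valid* if $A$ is one of the events $A(U,c,L)$, $V\in\mathcal U$, $a\in\mathbb Q$, and $\liminf_n\inf_V\varphi^n\ge a$ a.s. on $A$. There are countably many valid triples. Discard the exceptional null set of each of them. Also discard every event $A(U,c,L)$ of probability zero.

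Take a remaining $\omega$ and any $f\notin B(\omega)$. Then $\omega$ belongs to some $A=A(U,c,L)$ with $f\in U$ and $\mathbb P(A)>0$. For each rational $a<\varphi(f)$, Lemmas 5.1 and 5.2 provide a valid triple $(A,V,a)$ with $f\in V$. Consequently, $\underline\varphi(f)\ge a$ at $\omega$. It follows that $\varphi(f)\le\underline\varphi(f)\le\overline\varphi(f)\le\varphi(f)$. ∎

**Proof of Theorem 3.2.** Write $\Sigma=\Sigma_U$.

*(i)* Take $c=0$ and $\tau=\tau_{U,0}$. For $n\ge1$, let
$$
E_n=\{\Sigma(j,n)<0\text{ for all } j=0,\dots,n-1\},\qquad N=\sum_{n\ge1}\mathbf 1_{E_n}.
$$
Reversing the order of $X^1,\dots,X^n$ shows that $\mathbb P(E_n)=\mathbb P(\tau>n)$. Hence $\mathbb E[\tau]=1+\mathbb E[N]$.

Suppose that, a.s., $\Sigma(0,n)\ge0$ for all large $n$. Then $N<\infty$ a.s. The index $\nu$ of the $m$th event $E_n$ to occur is a stopping time. If $E_n$ occurs for some $n>\nu$, then $E_{n-\nu}$ occurs for the sample $X^{\nu+1},X^{\nu+2},\dots$. Therefore
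$$
\mathbb P(N\ge m+m')\le\mathbb P(N\ge m)\,\mathbb P(N\ge m').
$$
Since $\mathbb P(N\ge m)<1$ for some $m$, the variable $N$ has geometric tails. Thus $\mathbb E[\tau]<\infty$.

Conversely, suppose that $\mathbb E[\tau]<\infty$. We first show that
$$
\mathbb P(\Sigma(0,j)<0)\le j\,\mathbb P(\tau>j).\tag{7}
$$
Place $X^1,\dots,X^j$ on a circle. Outside an event of probability at most $j\,\mathbb P(\tau>j)$, every position begins an arc, of length between $1$ and $j$, on which the loss has a nonnegative sum for every $g\in U$. Map each position to the position just after its arc. This map of a finite set has a cycle, and the arcs along the cycle cover every position the same number $r\ge1$ of times. Adding them gives $r\sum_{l\le j}\psi(X^l,g)\ge0$ for all $g\in U$. This proves (7). Its right-hand side tends to zero because $\tau$ is integrable.

Since $\mathbb E[N]<\infty$, the last index $M$ for which $E_M$ occurs is a.s. finite; set $M=0$ if there is none. For $n>M$ there is $i<n$ with $\Sigma(i,n)\ge0$. By induction and (4), every $n$ therefore admits some $j\le\min\{M,n\}$ with $\Sigma(j,n)\ge0$.

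Apply this to the sample shifted by $K$. For every $n\ge K$ there is $j\le n$ with $K\le j\le K+M\circ T^K$ and $\Sigma(j,n)\ge0$. Using (4) once more, for every $m$,
$$
\mathbb P\big(\Sigma(0,n)<0\text{ for some } n\ge K\big)\le\mathbb P(M>m)+\sum_{j=K}^{K+m}\mathbb P(\Sigma(0,j)<0).
$$
Let $K\to\infty$ using (7), and then let $m\to\infty$. This proves (i).

*(ii)* By the Hewitt-Savage law, the lower and upper limits of $\inf_U\varphi^n$ are a.s. constant. By (i), the lower limit is $\ell_U$. Suppose that $\ell_U$ is finite and the upper limit is larger. After adding a constant to $\psi$, we may assume $\ell_U>0$. Choose $b$ strictly between the two limits.

Extend the sample to an iid sequence indexed by $\mathbb Z$, and put
$$
\rho_i=\inf\{k\ge1\mid\Sigma(i-k,i)\ge0\},\qquad
\rho_i'=\inf\{k\ge1\mid\Sigma(i-k,i)\ge bk\}.
$$
The pairs $(\rho_i,\rho_i')$ form a stationary ergodic sequence. By time reversal, each is distributed as $(\tau_{U,0},\tau_{U,b})$. Thus $\mathbb E[\rho_0]<\infty$ and $\rho_0'<\infty$ a.s.

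Fix $K$. Let $r_i=\rho_i'$ if $\rho_i'\le K$, and $r_i=\rho_i$ otherwise. By the Borel-Cantelli lemma, $r_i/i\to0$ a.s. Hence there are finite random $L\le M$ such that $\Sigma(0,j)\ge0$ for $j\ge L$, and $i-r_i\ge L$ for $i>M$.

Starting from $n>M$, iterate $i\mapsto i-r_i$ until the index falls in $[L,M]$. A step of the first kind contributes at least $b$ times its length, and a step of the second kind contributes at least zero. By (4),
$$
\Sigma(0,n)\ge b\Big(n-M-\sum_{i=1}^n\rho_i\mathbf 1\{\rho_i'>K\}\Big).
$$
Birkhoff's theorem gives $\ell_U\ge b\,(1-\mathbb E[\rho_0\mathbf 1\{\rho_0'>K\}])$. Letting $K\to\infty$ yields $\ell_U\ge b$, a contradiction.

*(iii)* By (ii), a.s.,
$$
\underline\varphi(f)=\sup\{\ell_U\mid f\in U\in\mathcal U\}\quad\text{for all } f\in F.\tag{8}
$$
Thus $B$ is nonrandom. If $f\notin B$, then $\sigma=\tau_{U,c}$ is integrable for some open $U\ni f$ and some $c$. It satisfies (2) because $\Sigma_U(0,\sigma)\ge c\sigma$.

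Conversely, suppose that (2) holds for an integrable stopping time $\sigma$. Applying $\sigma$ repeatedly divides the sample into iid blocks. Let $\sigma_i$ be their lengths and $R_i$ the infima over $U$ of their summed losses. Choose $c$ so that $\mathbb E[-R_1^--c\sigma_1]>0$. The random walk with increments $-R_i^--c\sigma_i$ drifts to $\infty$, so the first index $\nu\ge1$ at which it is nonnegative has finite mean [9, Sec. XII.2]. By (4), $\tau_{U,c}\le\sigma_1+\dots+\sigma_\nu$. The right-hand side is integrable by Wald's identity. Hence $\ell_U\ge c$ and $f\notin B$. ∎

**Proof of Corollary 3.3.** Let $f\notin B$. Then $\ell_U>-\infty$ for all sufficiently small $U\in\mathcal U$ containing $f$. By Theorem 3.2(ii), both epi-limits at $f$ equal the supremum in (8), on an event of probability one that does not depend on $f$. That supremum is at most $\varphi^\circ(f)$ because $\inf_U\varphi^n\le(\operatorname{cl}\varphi^n)(f)$. It is at least $\varphi^\circ(f)$ by Lemma 5.1 with $b=\varphi^\circ(f)$. ∎

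**Proof of Theorem 3.4.** For (i), apply the argument for (5) to a minimizing sequence in $G$. Each of its members eventually lies in $F^n$, and the penalty at each member vanishes. Thus, a.s.,
$$
\limsup_n\inf\nolimits_{F^n}(\varphi^n+\pi^n)\le\inf\nolimits_G\varphi;
$$
this is trivial if $G=\emptyset$.

Let $f^k\to f$, where $f^k$ is an $\varepsilon^{n_k}$-minimizer for sample size $n_k\to\infty$. Then $f\in\operatorname{OutLim}F^n$. Since $\pi^n\ge0$, we have $\limsup_k\varphi^{n_k}(f^k)\le\inf_G\varphi$. By (3), $\underline\varphi(f)\le\inf_G\varphi$. Theorem 3.1 now shows that $f\in B$ or $\varphi(f)\le\inf_G\varphi$.

The same use of (3) and Theorem 3.1 gives one inclusion in (ii). For the other, (5) supplies a sequence $\{g^n\}$ with $\limsup_n\varphi^n(g^n)\le\inf_F\varphi$. If $f\in B\cup\operatorname{argmin}_F\varphi$, then $\underline\varphi(f)\le\inf_F\varphi$. Choose $n_1<n_2<\cdots$ and $f^k\to f$ with $\varphi^{n_k}(f^k)\to\underline\varphi(f)$, and replace $g^{n_k}$ by $f^k$. The resulting sequence is of the required kind and has $f$ as a cluster point. ∎

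**Proof of Theorem 3.5.** Items (b) and (c) are equivalent by Theorem 3.2(iii). Let $B(F')$ denote the blow-up set of the problem restricted to $F'$. Under (b),
$$
B(F')\subset B\cap F'\subset\operatorname{argmin}_{F'}\varphi,
$$
so (a) follows from Theorem 3.4(i) applied to $F'$.

Suppose that (b) fails. Choose $f\in B$, $g\in F$ and a real number $a$ with $\varphi(g)<a<\varphi(f)$. We construct a compact $F'$ such that $B(F')$ is nonempty and disjoint from $\operatorname{argmin}_{F'}\varphi$. We use the fact that an isolated point with finite expected loss is not a blow-up point, by the strong law.

If $\varphi>a$ on some compact neighborhood $C$ of $f$, take $F'=C\cup\{g\}$. Then $f\in B(F')\subset C$, while $\operatorname{argmin}_{F'}\varphi=\{g\}$.

Otherwise, there are $f_k\to f$ with $\varphi(f_k)\le a$. Take $F'=\{f\}\cup\{f_k\mid k\in\mathbb N\}$. By (5), the upper epi-limit of the restricted problem at $f$ is at most $a<\varphi(f)$. Theorem 3.1 forces $f\in B(F')$. The points $f_k$ are isolated in $F'$, so $B(F')=\{f\}$. Moreover, $f$ does not minimize $\varphi$ over $F'$.

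In both cases, a.s., $\inf_{F'}\varphi^n\to-\infty$ along a subsequence. Along that subsequence, any $\varepsilon^n$-minimizers have loss tending to $-\infty$. They have a cluster point by compactness, and it belongs to $B(F')$ by (3). This proves the final assertion. Since $\varepsilon^n$-minimizers exist when $\varepsilon^n>0$, it also shows that (a) fails. ∎

**Proof of Corollary 3.6.** Denote the stated event by $E$. On $E$ we have $B=\emptyset$, so Theorem 3.1 gives epi-convergence. In particular, $\varphi=\underline\varphi$ is lsc and exceeds $-\infty$, so it attains its minimum. Compactness and (3) give $\liminf_n\inf_F\varphi^n\ge\min_F\varphi$. Together with (5), this proves (i). Item (ii), and the outer inclusion in (iii), follow from Theorem 3.4(i).

For the inner inclusion, assume $\mathbb P(E)>0$, and let $U_1,U_2,\dots$ be the members of $\mathcal U$ that meet $\operatorname{argmin}_F\varphi$. By (i) and (5),
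$$
D^n=\sum_i2^{-i}\min\big\{1,\big|\inf\nolimits_{U_i}\varphi^n-\inf\nolimits_F\varphi^n\big|\big\}\to0\quad\text{a.s. on } E.
$$
Compactness also gives $\sup_F\pi^n\to0$. Choose nonrandom $n_1<n_2<\cdots$ such that $\sup_F\pi^n<\infty$ for $n\ge n_1$ and
$$
\mathbb P\big(E\cap\{\sup\nolimits_{n\ge n_k}D^n>1/k\}\big)\le2^{-k}.
$$
Set $\varepsilon^n=k^{-1/2}+\sup_F\pi^n$ for $n_k\le n<n_{k+1}$. By the Borel-Cantelli lemma, a.s. on $E$, for each $i$ and all large $n$,
$$
\inf\nolimits_{U_i}\varphi^n-\inf\nolimits_F\varphi^n\le2^i/k<k^{-1/2}.
$$
Thus each $U_i$ eventually meets $\varepsilon^n\text{-}\operatorname{argmin}_F(\varphi^n+\pi^n)$, as required. ∎

**Proof of Corollary 3.7.** The class $F$ is compact. On $S^0=\{0<f^0<\infty\}$, let $\psi(x,f)=\log f^0(x)-\log f(x)$. Since $(x,f)\mapsto f(x)$ is usc, this loss is product-measurable and satisfies (L). The inequality $\log u\le u$ gives $\mathbb E[\psi(X^1,f)^-]\le\int f\,dx\le1$, so (S) holds. Finally, $\varphi=K(f^0;\cdot)$ and $\inf_F\varphi^n=-n^{-1}\log\Lambda^n$. The claim follows from Corollary 3.6. ∎

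**Proof of Proposition 2.1.** As in the preceding proof, $F$ is compact and (L) holds. Let $L(Q)$ be the supremum of $\int\log f\,dQ$ over all log-concave densities $f$. By [7, Thms. 2.2 and 2.15], $L$ is finite and continuous, in the Wasserstein distance of order one, at every distribution that has a finite first moment and is not concentrated on a hyperplane. The empirical distributions $P^n$ converge a.s. to $P$ in that distance. Hence $L(P^n)\to L(P)\in\mathbb R$ a.s.

Let $f\in F$. If $\int f\,dx>0$, then $f$ is bounded above by the log-concave density $f/\int f\,dx$, so $\varphi^n(f)\ge-L(P^n)$. If $\int f\,dx=0$, the convex set $\{f>0\}$ lies in a hyperplane. Almost surely, for all large $n$, no hyperplane contains the sample, and then $\varphi^n(f)=\infty$ for every such $f$.

Consequently, $\liminf_n\inf_F\varphi^n\ge-L(P)>-\infty$ a.s., and Corollary 3.6 applies. ∎
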